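\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\aUMSO}{\mathrm{aUMSO}}
\newcommand{\wUMSO}{\mathrm{wUMSO}}
\newcommand{\sRMSO}{\mathrm{sRMSO}}
\newcommand{\swRMSO}{\mathrm{swRMSO}}
\newcommand{\tRMSO}{\mathrm{tRMSO}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Weighted Logics for Nested Words and Local Finiteness]
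{Weighted Logics for Nested Words and\\ the Necessity of Local Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathissen characterized weighted nested word automata by three logics. The
smallest works over every commutative semiring, a larger one over additively
locally finite semirings, and full weighted MSO logic over locally finite
semirings. We prove that both finiteness hypotheses are necessary, already for
first-order sentences with two variables on words over one letter. We also
enlarge the second logic and show that the hierarchy given by nesting universal
quantifiers either collapses completely or is strict at every level. The proofs
rest on two optimal growth bounds for arbitrary commutative semirings. The same
hypotheses turn out to be exact for algebraic formal power series. Without
commutativity the converses fail, even for a finitely generated semiring.
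\end{abstract}
\maketitle

\section{Introduction}

Translating logical specifications into automata is a basic step in
verification. For the executions of recursive programs, Alur and
Madhusudan~\cite{AM09} provided such a translation by viewing them as nested
words. For quantitative specifications, Droste and Gastin~\cite{DG07,DG09}
developed a weighted logic over words in which existential and universal
quantifiers denote sums and products in a semiring. Mathissen~\cite{Mat10}
combined the two settings. His theorem has three parts. Over any commutative
semiring, weighted nested word automata are as expressive as a fragment in which
universal quantification is severely restricted. The restriction can be relaxed
if the semiring is additively locally finite, and it can be dropped if the
semiring is locally finite.

We have three aims: 1.~to determine exactly the commutative semirings for which
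the second and the third part of this theorem hold, 2.~to find out how much
universal quantifiers add over all other commutative semirings, and 3.~to settle
the corresponding question for the logical description of algebraic formal power
series.

That some restriction is needed was observed by Droste and Gastin. Over the
natural numbers, the sentences $\forall x.\forall y.2$ and
$\forall x.\exists y.1$ take the values $2^{n^2}$ and $n^n$ on words of
length~$n$, and these grow too fast for an automaton; see~\cite{DG07,DG09} and
the recent account in~\cite[Section~3.2]{CG26}. Kreutzer and
Riveros~\cite{KR13} studied fragments defined by the nesting of sum and product
quantifiers. The positive results have been carried over to weight structures
without distributivity, for nested words by Droste and
Pibaljommee~\cite{DP14}; for trees see~\cite{FV22}. There, too, finiteness
assumptions serve as sufficient conditions. To our knowledge, their necessity
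has not been established for the logic, even over words. The closest result we
know is due to Kostol\'anyi and Mi\v{s}\'un~\cite[Theorem~7.1]{KM18}: alternation
adds no power to weighted automata over a commutative semiring iff the semiring
is locally finite. Torstensson~\cite{Tor26} extended this to trees. These
theorems concern a different formalism, and we do not use them.

Our main result says that the sentences above are the only obstacles. The
sentence $\forall x.\exists y.1$ defines a regular series iff the semiring is
additively locally finite, and all sentences $\forall x.\forall y.k$ do so iff
it is locally finite. Hence both hypotheses of Mathissen's theorem are
necessary. Over additively locally finite semirings we also identify the
constants that may be quantified without restriction. This gives one fragment
which covers the second and the third part of his theorem.

The difficulty is that an arbitrary semiring has no notion of size with respect
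to which a series could grow too fast. It need not be ordered or cancellative,
and an automaton for $k^{n^2}$ may use weights that have nothing to do with~$k$.
We show that growth bounds exist nevertheless. In particular, if the semiring is
additively locally finite and $k$ has infinite order, then expressing $k^N$ as a
polynomial in finitely many fixed elements requires degree linear in~$N$. The
proof considers the monomials that lie below a natural number, a device used for
finitely generated semifields by Kala and Korbel\'a\v{r}~\cite{KK18}.

Section~\ref{sec:aut} recalls weighted nested word automata.
Section~\ref{sec:logic} recalls the logics and states the main results. The
growth bounds are proved in Section~\ref{sec:growth}. In
Section~\ref{sec:proof} we derive the main results, classify all quantifier
prefixes and examine the hypotheses. Section~\ref{sec:alg} treats algebraic
formal power series.

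\section{Weighted Automata on Nested Words}\label{sec:aut}

We follow the notation of~\cite{Mat10}. Let $\Delta$ be a finite non-empty
alphabet. A \emph{nesting relation} of width $n$ is a set $\nu$ of pairs $(i,j)$
with $1\le i<j\le n$ such that no two pairs share a position and there are no
$(i,j),(i',j')\in\nu$ with $i<i'<j<j'$. For $(i,j)\in\nu$ we call $i$ a
\emph{call} and $j$ the matching \emph{return}. The other positions are
\emph{internal}. The types of the positions determine $\nu$, so there are at
most $3^n$ nesting relations of width~$n$. A \emph{nested word} of length
$n\ge1$ is a pair $nw=(a_1\ldots a_n,\nu)$ with $a_i\in\Delta$ and $\nu$ of
width~$n$. The set of nested words is $\NW(\Delta)$.

\emph{Unless stated otherwise, $\K$ is a commutative semiring with $0\ne1$.} A
natural number $n$ also denotes the sum of $n$ copies of $1$ in~$\K$. The
semiring is \emph{additively locally finite} if all finitely generated
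submonoids of $(\K,+,0)$ are finite. This holds iff two different natural
numbers are equal in~$\K$. It is \emph{locally finite} if all finitely generated
subsemirings are finite. An element $k$ has \emph{finite order} if it has only
finitely many powers, and \emph{infinite order} otherwise.

\begin{lemma}\label{lem:lf}
Let $\K$ be additively locally finite. Then finitely many elements of finite
order generate a finite subsemiring. In particular, $\K$ is locally finite
unless it has an element of infinite order.
\end{lemma}
\begin{proof}
By commutativity these elements have only finitely many products, and the
products generate a finite additive monoid.
\end{proof}

\begin{definition}[Mathissen~\cite{Mat10}]
A \emph{weighted nested word automaton} consists of a finite set $Q$ of states
and functions $\iota,\kappa:Q\to\K$,
$\delta_{\rm call},\delta_{\rm int}:Q\times\Delta\times Q\to\K$ and
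$\delta_{\rm ret}:Q\times Q\times\Delta\times Q\to\K$.
\end{definition}

A \emph{run} on $(a_1\ldots a_n,\nu)$ is a sequence $q_0,\ldots,q_n$ of states.
Its weight $g_j$ at position $j$ is $\delta_{\rm call}(q_{j-1},a_j,q_j)$ if $j$
is a call, $\delta_{\rm int}(q_{j-1},a_j,q_j)$ if $j$ is internal, and
$\delta_{\rm ret}(q_{j-1},q_{i-1},a_j,q_j)$ if $(i,j)\in\nu$. The
\emph{behavior} of the automaton maps a nested word to the sum of
$\iota(q_0)g_1\cdots g_n\kappa(q_n)$ over all runs. A \emph{series}
$S:\NW(\Delta)\to\K$ is \emph{regular} if it is the behavior of an automaton. We
write $(S,nw)$ for its value at~$nw$.

Let $F\subseteq\K$ be finite. A \emph{monomial of degree at most $d$} over $F$
is a product of at most $d$ elements of~$F$. We write $F[d,h]$ for the set of
sums of at most $h$ such monomials, and $F[d]=\bigcup_hF[d,h]$. Repetitions,
empty products and empty sums are allowed. Our lower bounds use only the
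following property of automata.

\begin{lemma}\label{lem:aut}
If $S$ is regular, there are a finite set $F\subseteq\K$ and $c\in\N$ such that
$(S,nw)\in F[cn,2^{cn}]$ for all $n$ and all nested words $nw$ of length~$n$.
\end{lemma}
\begin{proof}
Let $F$ consist of the weights of an automaton for~$S$. There are $|Q|^{n+1}$
runs, and each contributes a product of $n+2$ elements of~$F$.
\end{proof}

\section{Weighted Logics}\label{sec:logic}

The formulae of $\MSO(\K)$ are built from the \emph{constants} $k\in\K$, the
atomic formulae $x=y$, $x\le y$, $\Lab_a(x)$, $\nu(x,y)$, $x\in X$ and the
negated atomic formulae, by means of $\vee$, $\wedge$, $\exists x$, $\exists X$,
$\forall x$ and $\forall X$. Those without set quantifiers form $\FO(\K)$. Given
a nested word $nw$ and an assignment $\gamma$ of the free variables, a formula
$\phi$ has a value $\sem\phi(nw,\gamma)\in\K$. A constant is its own value, and
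a possibly negated atomic formula has value $1$ if it is true and $0$ otherwise.
Disjunction is addition and conjunction is multiplication. An existential
quantifier takes the sum, and a universal quantifier the product, over all
positions or all sets of positions. Formulae with the same values are
\emph{equivalent}. A sentence $\phi$ defines a series $\sem\phi$, and for
$\mathcal Z\subseteq\MSO(\K)$ a series is \emph{$\mathcal Z$-definable} if a
sentence in $\mathcal Z$ defines it.

In~\cite[Section~3]{Mat10}, following~\cite{DG09}, every classical MSO formula
$\psi$ is assigned weighted formulae $\psi^+$ and $\psi^-$ without constants
whose semantics are the characteristic functions of $\psi$ and $\neg\psi$. They
are called \emph{syntactically unambiguous}. Closing these formulae and the
constants under $\vee$ and $\wedge$ gives the set $\aUMSO(\K)$ of \emph{almost
unambiguous} formulae. Closing them also under existential quantification gives
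$\wUMSO(\K)$. A formula belongs to $\sRMSO(\K)$ if $\psi$ is syntactically
unambiguous in each subformula $\forall X.\psi$, and $\psi\in\aUMSO(\K)$ in each
subformula $\forall x.\psi$. The fragment $\swRMSO(\K)$ is defined in the same
way with $\wUMSO(\K)$ in place of $\aUMSO(\K)$. Both contain $\wUMSO(\K)$.

\begin{theorem}[{Mathissen~\cite[Theorem~3.6]{Mat10}}]\label{thm:mat}
Let $S:\NW(\Delta)\to\K$.
\begin{enumerate}[\upshape(a)]
\item $S$ is regular iff it is $\sRMSO(\K)$-definable.
\item For additively locally finite $\K$, the same holds with $\swRMSO(\K)$.
\item For locally finite $\K$, the same holds with $\MSO(\K)$.
\end{enumerate}
\end{theorem}

We add a fragment that restricts only the constants of infinite order.

\begin{definition}
A formula belongs to $\tRMSO(\K)$ (torsion restricted MSO) if no occurrence of a
constant of infinite order lies in the scope of a universal set quantifier or in
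the scope of two universal first-order quantifiers.
\end{definition}

We have $\sRMSO(\K)\subseteq\swRMSO(\K)\subseteq\tRMSO(\K)$, and
$\tRMSO(\K)=\MSO(\K)$ if $\K$ is locally finite. Our main result is the
following.

\begin{theorem}\label{thm:main}
Let $\K$ be a commutative semiring and let $\Delta$ be any alphabet.
\begin{enumerate}[\upshape(a)]
\item The following are equivalent:
  \begin{enumerate}[\upshape(1)]
  \item $\K$ is additively locally finite.
  \item The regular series are exactly the $\tRMSO(\K)$-definable ones.
  \item The regular series are exactly the $\swRMSO(\K)$-definable ones.
  \item $\sem{\forall x.\exists y.1}$ is regular.
  \end{enumerate}
\item The following are equivalent:
  \begin{enumerate}[\upshape(1)]
  \item $\K$ is locally finite.
  \item The regular series are exactly the $\MSO(\K)$-definable ones.
  \item $\sem{\forall x.\forall y.k}$ is regular for every $k\in\K$.
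  \item $\sem{\forall X.k}$ is regular for every $k\in\K$.
  \end{enumerate}
\item Let $\K$ be additively locally finite and $k\in\K$. Then
  $\sem{\forall x.\forall y.k}$ is regular iff $\sem{\forall X.k}$ is regular
  iff $k$ has finite order.
\end{enumerate}
\end{theorem}

By part~(c), neither restriction in the definition of $\tRMSO(\K)$ can be lifted
for even a single constant.

To measure how far the logic goes beyond automata, we give each formula a
\emph{rank} in $\N^2$, ordered lexicographically. Almost unambiguous formulae
have rank $(0,0)$. For all other formulae, $\vee$ and $\wedge$ take the maximum
of the two ranks, existential quantifiers keep the rank, $\forall x$ adds
$(0,1)$ and $\forall X$ adds $(1,0)$.

\begin{theorem}\label{thm:hier}
If $\K$ is locally finite, every sentence is equivalent to one of rank $(0,0)$.
Otherwise, for every $(s,r)\ne(0,0)$ there is a sentence of rank $(s,r)$,
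first-order if $s=0$, that is not equivalent to any sentence of smaller rank.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}, after the necessary
algebra.

\section{Growth in Commutative Semirings}\label{sec:growth}

This section is devoted to the following two bounds.

\begin{theorem}\label{thm:growth}
Let $\K$ be a commutative semiring and let $F\subseteq\K$ be finite.
\begin{enumerate}[\upshape(a)]
\item If $\K$ is not additively locally finite, there is $C\ge1$ such that, for
  all $N\in\N$ and $d,h\ge0$, $N\in F[d,h]$ implies $N\le hC^d$.
\item If $\K$ is additively locally finite and $k\in\K$ has infinite order,
  there is $C$ such that, for all $N\in\N$ and $d\ge0$, $k^N\in F[d]$ implies
  $N\le Cd$.
\end{enumerate}
\end{theorem}

The sets $F=\{2\}$ and $F=\{k\}$ show that both bounds are optimal up to the
value of~$C$.

We use some standard constructions, for which see~\cite{Gol99}. All semirings in
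this section are commutative, and auxiliary ones may have $0=1$. An \emph{ideal}
is an additive submonoid that is closed under multiplication by arbitrary
elements. If $\Sigma$ is a multiplicative submonoid of a semiring $T$, the
elements of $\Sigma$ become units in the semiring of fractions $\Sigma^{-1}T$.
Two elements $x,y\in T$ have the same image there iff $ux=uy$ for some
$u\in\Sigma$.

\begin{lemma}\label{lem:prime}
Let $J$ be an ideal of a semiring $T$ with $1\notin J$. There is a
multiplicative submonoid $\Sigma$ of $T$, disjoint from $J$, such that whenever
$u_1+\dots+u_h=1$ in $T$, some $u_j$ belongs to~$\Sigma$.
\end{lemma}
\begin{proof}
By Zorn's lemma there is an ideal $P\supseteq J$ that is maximal with
$1\notin P$. Let $\Sigma=T\setminus P$. If $x,y\in\Sigma$, then $1\in P+Tx$ and
$1\in P+Ty$. Hence $1\in P+Txy$, and so $xy\in\Sigma$. The last assertion holds
because $P$ is closed under sums.
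\end{proof}

The homomorphisms below will be defined only on a subsemiring, which need not
contain $F$ and need not be finitely generated. The next lemma shows that this
does no harm.

\begin{lemma}\label{lem:linear}
Let $F\subseteq\K$ be finite, let $T$ be a subsemiring of $\K$ and let
$\chi:T\to L$ be a homomorphism of semirings.
\begin{enumerate}[\upshape(1)]
\item If $L$ is a field with an absolute value, there is $C\ge1$ such that
  $|\chi(m)|\le C^d$ for every monomial $m\in T$ of degree at most $d$ over~$F$.
\item If $g$ is a unit of $L$ of infinite order, there is $C$ such that
  $\chi(m)=g^N$ implies $N\le Cd$ for every monomial $m\in T$ of degree at most
  $d$ over~$F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=\{f_1,\ldots,f_r\}$ and write
$f^\alpha=f_1^{\alpha_1}\cdots f_r^{\alpha_r}$ for $\alpha\in\N^r$. Let
$L^\times$ be the group of units of~$L$. Then
\[
  M=\{\alpha\in\N^r\mid f^\alpha\in T\text{ and }\chi(f^\alpha)\in L^\times\}
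\]
is a submonoid of $\N^r$. Let $\lambda:L^\times\to(\mathbb R,+)$ be a group
homomorphism. The map $\alpha\mapsto\lambda(\chi(f^\alpha))$ is additive on~$M$.
It extends to the subgroup $M-M$ of $\Z^r$, then to the rational span of this
group, and then to a $\mathbb Q$-linear map $\mathbb Q^r\to\mathbb R$. So there
is $c\ge0$ with
\[
  \lambda(\chi(f^\alpha))\le c\,(\alpha_1+\dots+\alpha_r)
  \qquad\text{for all }\alpha\in M.
\]
For (1) take $\lambda=\log|\cdot|$; the case $\chi(m)=0$ is trivial. For (2)
take $\lambda$ with $\lambda(g)=1$. It exists because $g$ generates an infinite
cyclic group and $(\mathbb R,+)$ is divisible.
\end{proof}

Write $x\preceq y$ if $x+z=y$ for some $z\in\K$, and let
\[
  B=\{x\in\K\mid x\preceq n\text{ for some }n\in\N\}.
\]
This is a subsemiring of $\K$, and if a sum belongs to $B$, then so does each
summand. Let $R$ be the ring of differences of $B$ and let $\rho:B\to R$ be the
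canonical homomorphism. Then $\rho(x)=\rho(y)$ iff $x+z=y+z$ for some $z\in B$.
By the definition of $B$, we may take $z$ to be a natural number.

\begin{proof}[Proof of Theorem~\ref{thm:growth}(a)]
We may assume that $\K$ is generated by $F$, so that $R$ is countable. The
natural numbers are pairwise distinct in~$\K$. By the last remark they remain
distinct in $R$, so $R$ contains~$\Z$. Choose a prime ideal of $R$ that is
disjoint from $\Z\setminus\{0\}$. The quotient is a countable domain of
characteristic zero and therefore embeds into~$\mathbb C$. We obtain a
homomorphism $\chi:B\to\mathbb C$. If $N$ is a sum of at most $h$ monomials
$m_j$ of degree at most $d$, then all $m_j$ belong to~$B$.
Lemma~\ref{lem:linear}(1) gives $N\le\sum_j|\chi(m_j)|\le hC^d$.
\end{proof}

We turn to part~(b). Call $k$ \emph{undistorted} in $\K$ if the conclusion of
(b) holds for every finite $F\subseteq\K$. There are two immediate reductions.
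\begin{enumerate}[(R1)]
\item If a homomorphism maps $k$ to an undistorted element of another semiring,
  then $k$ is undistorted.
\item If $k^\ell$ is undistorted for some $\ell\ge1$, then so is $k$, because
  $k^N\in F[d]$ implies $(k^\ell)^N\in F[\ell d]$.
\end{enumerate}

We begin with idempotent addition. The idea is to pass to a quotient in which
$k$ keeps its infinite order, but in which $k^N$ equals one of the monomials in
any sum that represents it.

\begin{proposition}\label{prop:idem}
If $1+1=1$ in $\K$, then every unit $k$ of infinite order is undistorted.
\end{proposition}
\begin{proof}
Here $\preceq$ is a partial order, sums are suprema, multiplication is monotone,
and $B=\{x\mid x\preceq1\}$. Let $J$ be the set of all $u\in B$ for which there
are $n,p\ge1$ with
\[
  u^nk^p\preceq1\qquad\text{and}\qquad u^n\preceq k^p.
\]
If $(n,p)$ is such a pair for $u$, then so is $(n',qp)$ for all $q\ge1$ and
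$n'\ge qn$. Hence any $u,v\in J$ have a common pair $(n,p)$. Since
$(u+v)^{2n}\preceq u^n+v^n$, it follows that $u+v\in J$. Moreover, $J$ contains
$0$ and is downward closed, so it is an ideal of~$B$. We have $1\notin J$
because $k^p\ne1$ for $p\ge1$. Let $\Sigma\subseteq B$ be given by
Lemma~\ref{lem:prime}.

For $x,y\in\K$ let $x\approx y$ iff $ux\preceq y$ and $uy\preceq x$ for some
$u\in\Sigma$. As $\Sigma$ is a monoid of elements below $1$, this is a
congruence on $\K$, and $u\approx1$ for all $u\in\Sigma$. Let $\chi$ be the
quotient map. A relation $k^p\approx1$ with $p\ge1$ would yield an element of
$\Sigma\cap J$. Thus the unit $\chi(k)$ has infinite order.

Now let $k^N=m_1+\dots+m_h$ with monomials $m_j$ of degree at most $d$ over~$F$.
The elements $k^{-N}m_j$ have sum~$1$. So they lie in $B$, and one of them lies
in~$\Sigma$. For this $j$ we have $\chi(m_j)=\chi(k)^N$.
Lemma~\ref{lem:linear}(2) with $T=\K$ gives $N\le Cd$.
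\end{proof}

Now let $\K$ be additively locally finite. The positive integers form a finite
additive semigroup in $\K$, so there is an integer $e\ge1$ with $e+e=e$ in~$\K$.
Then $ne=e$ in $\K$ for all $n\ge1$, and in particular $e\cdot e=e$. Since
$n\preceq ne$, we get $B=\{x\mid x\preceq e\}$. For $x,y\in B$ it follows that
\begin{equation}\label{eq:e}
  e+ex=e,\qquad\text{and}\qquad\rho(x)=\rho(y)\iff x+e=y+e.
\end{equation}
For the first equation, note that $x+z=e$ implies $ex+ez=e$, and that
$ex+ex=ex$. The next proposition treats the elements that become trivial in the
idempotent semiring~$e\K$.

\begin{proposition}\label{prop:bounded}
Let $\K$ be additively locally finite and let $e$ be as above. Then every unit
$k$ of infinite order with $ek=e$ is undistorted.
\end{proposition}
\begin{proof}
We have $k\preceq ek=e$ and $k^{-1}\preceq ek^{-1}=e$. So $k$ is a unit of $B$,
and in any equation $k^N=m_1+\dots+m_h$ all summands belong to~$B$. We
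distinguish two cases.

\smallskip
\emph{Case 1: $\rho(k)$ has infinite order.} In the ring $R$ we have $e=0$.
Hence $\rho(k)$ is not a root of a monic integer polynomial, for otherwise it
would generate a finite subring. In particular, no product of elements
$\rho(k)^p-1$ with $p\ge1$ is zero. So some prime ideal of $R$ contains none of
these elements. Let $L$ be the field of fractions of the quotient and let
$\chi:B\to L$ be the resulting homomorphism.

The prime field $\mathbb F$ of $L$ is finite, and $\chi(k)$ is neither zero nor
a root of unity. Therefore $\chi(k)$ is transcendental over~$\mathbb F$. The
ultrametric absolute value $2^{\deg}$ of $\mathbb F(\chi(k))$ extends to an
ultrametric absolute value of $L$: use the Gauss norm along a transcendence
basis, and then extend to the remaining algebraic extension. If
$k^N=m_1+\dots+m_h$ with monomials of degree at most $d$ over $F$, then
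Lemma~\ref{lem:linear}(1) gives
\[
  2^N=|\chi(k)^N|\le\max_j|\chi(m_j)|\le C^d .
\]
Thus $N\le d\log_2C$.

\smallskip
\emph{Case 2: $\rho(k)$ has finite order.} By (R2) we may assume that
$\rho(k)=1$. By~\eqref{eq:e}, every power $b$ of $k$ then satisfies
\begin{equation}\label{eq:b}
  eb=e\qquad\text{and}\qquad b+e=1+e.
\end{equation}
Let $I=\{x\in B\mid 1+ex=1\}$. This set contains $0$ and is closed under sums.
For $x\in I$ and $y\in B$, equation~\eqref{eq:e} gives $ex+exy=ex$, and so
$1+exy=1+ex+exy=1$. Hence $I$ is an ideal of~$B$. Let $T$ be the quotient of $B$
by the Bourne congruence of $I$, which is given by
\[
  x\equiv y\iff x+i=y+i'\text{ for some }i,i'\in I.
\]
The elements of $I$ become $0$ in~$T$.

We claim that $k$ has infinite order in~$T$. Otherwise there are a power $b=k^p$
with $p\ge1$ and $i,i'\in I$ such that $b+i=1+i'$. Let $w=i'+(e-1)i$, which
belongs to~$I$. Using $eb=e$ we get
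\[
  b=b(1+ei)=b+ei=1+w .
\]
Multiplying the second equation of~\eqref{eq:b} by $w$ and adding $1$ gives
$1+bw+ew=1+w+ew$, that is, $1+bw=1+w$. By repeated application,
$1+tbw=1+tw$ for all $t\in\N$. It follows by induction that $b^t=1+tw$, since
\[
  b(1+tw)=1+w+tbw=1+(t+1)w .
\]
For $t=e$ this yields $b^e=1+ew=1$ in~$\K$. This contradicts the infinite order
of $k$ and proves the claim.

By the claim, the ideal $J=\{u\in T\mid uk^p=u\text{ for some }p\ge1\}$ of $T$
does not contain~$1$. Take $\Sigma$ from Lemma~\ref{lem:prime} and let
$\chi:B\to\Sigma^{-1}T$ be the canonical homomorphism. Since
$\Sigma\cap J=\emptyset$, the unit $\chi(k)$ has infinite order.

Now let $k^N=m_1+\dots+m_h$ with monomials of degree at most $d$ over~$F$. The
elements $k^{-N}m_j$ of $B$ have sum $1$, so one of them, say $u=k^{-N}m_1$, has
its class in~$\Sigma$. Let $v$ be the sum of the others. By the binomial theorem
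there is $z\in B$ with
\[
  1=(u+v)^e=e\,u^{e-1}v+z .
\]
As $e+e=e$, we obtain $1+e\,u^{e-1}v=1$. Thus $u^{e-1}v\in I$ and
$\chi(u)^{e-1}\chi(v)=0$. Since $\chi(u)$ is a unit, we get $\chi(v)=0$ and
therefore $\chi(u)=1$. This means that $\chi(m_1)=\chi(k)^N$, and
Lemma~\ref{lem:linear}(2) gives $N\le Cd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(b)]
The semiring obtained by inverting the powers of $k$ is additively locally
finite, and $k$ still has infinite order in it. So by (R1) we may assume that
$k$ is a unit. The map $x\mapsto ex$ is a homomorphism onto the semiring $e\K$,
whose identity is $e$ and whose addition is idempotent. If the unit $ek$ of
$e\K$ has infinite order, we apply Proposition~\ref{prop:idem} and (R1).
Otherwise $ek^\ell=e$ for some $\ell\ge1$, and we apply
Proposition~\ref{prop:bounded} to $k^\ell$ and use (R2).
\end{proof}

\section{Separating Logics from Automata}\label{sec:proof}

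\subsection{Proofs of the Main Results}
Call a sequence $(z_n)_{n\ge1}$ in $\K$ \emph{tame} if there are a finite set
$F$ and $c\in\N$ with $z_n\in F[cn,2^{cn}]$ for all~$n$. Fix $a\in\Delta$. By
Lemma~\ref{lem:aut}, the values of a regular series on the nested words
$(a^n,\emptyset)$ form a tame sequence.

\begin{lemma}\label{lem:wild}
Let $t:\N\to\N$ be such that $t(n)/n$ is unbounded.
\begin{enumerate}[\upshape(1)]
\item If $\K$ is not additively locally finite, then neither $(n^n)$ nor
  $(2^{t(n)})$ is tame.
\item If $\K$ is additively locally finite and $k$ has infinite order, then
  $(k^{t(n)})$ is not tame.
\item If $\K$ is not locally finite, then $(k^{t(n)})$ is not tame for some
  $k\in\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), Theorem~\ref{thm:growth}(a) bounds every tame sequence of natural
numbers by $(2C)^{cn}$. In (2), tameness would give $t(n)\le Ccn$ by
Theorem~\ref{thm:growth}(b). Part (3) follows from (1), (2) and
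Lemma~\ref{lem:lf}.
\end{proof}

For the positive direction we need the following consequence of known results.

\begin{lemma}\label{lem:step}
If the constants of a formula $\vartheta$ generate a finite subsemiring $\K_0$,
then $\vartheta$ is equivalent to an almost unambiguous formula.
\end{lemma}
\begin{proof}
Let $V$ be the set of free variables of $\vartheta$; we assume that none of them
also occurs bound. Encode each pair $(nw,\gamma)$ in the usual way as a nested
word over $\Delta\times\{0,1\}^V$. In $\vartheta$, replace the formulae
$\Lab_b(x)$ and $x\in X$ with $X\in V$, and their negations, by unambiguous
tests of the new letters. Then bind each first-order variable $x\in V$ by
$\exists x$, in conjunction with the unambiguous test that $x$ carries its mark.
We obtain a sentence over $\K_0$ whose value on the code of $(nw,\gamma)$ is
$\sem\vartheta(nw,\gamma)$.

Its series is regular by Theorem~\ref{thm:mat}(c). For a regular series over a
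finite semiring, the preimage of each value is a regular
language~\cite[Corollary~5.9]{Mat10}, and hence MSO-definable~\cite{AM09}.
Undoing the encoding, we get for each $k\in\K_0$ a classical formula $\psi_k$
that holds iff $\vartheta$ has value~$k$. So $\vartheta$ is equivalent to
$\bigvee_{k\in\K_0}(\psi_k^+\wedge k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a nested word of length $n$, the sentences $\forall x.\exists y.1$,
$\forall x.\forall y.k$ and $\forall X.k$ have the values $n^n$, $k^{n^2}$ and
$k^{2^n}$, respectively.

(a) (1)$\Rightarrow$(2). Regular series are $\tRMSO(\K)$-definable by
Theorem~\ref{thm:mat}(a). Conversely, let $\phi\in\tRMSO(\K)$ be a sentence.
Consider the maximal subformulae of $\phi$ without constants of infinite order.
By Lemmas~\ref{lem:lf} and~\ref{lem:step}, we can replace each of them by an
equivalent almost unambiguous formula. Every universal quantifier outside the
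replaced parts has a constant of infinite order in its scope. So these
quantifiers are first-order, and none of them lies in the scope of another. The
formulae they are applied to therefore belong to $\wUMSO(\K)$. Thus the new
sentence is in $\swRMSO(\K)$, and Theorem~\ref{thm:mat}(b) applies.

The implication (2)$\Rightarrow$(3) follows from Theorem~\ref{thm:mat}(a) and
the inclusions between the fragments. Next, (3)$\Rightarrow$(4) holds since
$\forall x.\exists y.1\in\swRMSO(\K)$. Finally, (4)$\Rightarrow$(1) follows from
Lemma~\ref{lem:wild}(1).

(b) The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:mat}(c), and (2)
implies (3) and~(4). Each of (3) and (4) implies (1) by
Lemma~\ref{lem:wild}(3).

(c) If $k$ has finite order, both sentences belong to $\tRMSO(\K)$ and (a)
applies. Otherwise neither series is regular, by Lemma~\ref{lem:wild}(2).
\end{proof}

The hypotheses of Lemma~\ref{lem:wild}(1) and~(2) persist in every commutative
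semiring containing~$\K$. So the series we have shown to be non-regular stay
non-regular if automata may take their weights from any commutative extension
of~$\K$.

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
The first assertion follows from Lemma~\ref{lem:step}. For the second, let
$t_{s,r}(n)=2^{sn}n^r$ and observe that
\begin{equation}\label{eq:t}
  n\cdot t_{s',r'}(n)=O(t_{s,r}(n))\qquad\text{whenever }(s',r')<(s,r).
\end{equation}
Let $\phi$ be a formula of rank $(s,r)$ whose constants lie in the finite
set~$F$. We claim that there is $c$ such that all values of $\phi$ on nested
words of length $n$ belong to $F[ct,2^{cnt}]$, where $t=t_{s,r}(n)$.

We use induction on~$\phi$. The values of an almost unambiguous formula are sums
of boundedly many monomials of bounded degree. For $\vee$ and $\wedge$, both
operands satisfy the bound for $t$, by~\eqref{eq:t}. A disjunction adds the
numbers of summands, and a conjunction multiplies them and adds the degrees. An
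existential quantifier multiplies the number of summands by at most~$2^n$. In
all these cases it suffices to increase~$c$. A universal quantifier forms a
product of $p=n$ or $p=2^n$ values and multiplies $t$ by~$p$. A product of $p$
elements of $F[d,h]$ lies in $F[pd,h^p]$. This proves the claim.

Now fix $(s,r)\ne(0,0)$ and let $t=t_{s,r}(n)$. By the claim and~\eqref{eq:t},
each sentence of smaller rank has its values in $F[ct/n,2^{ct}]$ for some $F$
and~$c$. Let $\Pi=\forall X_1\ldots\forall X_s\forall x_1\ldots\forall x_r$.

If $\K$ is additively locally finite but not locally finite, choose $k$ of
infinite order. The sentence $\Pi.k$ has rank $(s,r)$ and value~$k^t$. If it
were equivalent to a sentence of smaller rank, Theorem~\ref{thm:growth}(b) would
give $t\le Cct/n$. This fails for large~$n$.

If $\K$ is not additively locally finite, take $\Pi.\exists y.1$, which has rank
$(s,r)$ and value~$n^t$. Here Theorem~\ref{thm:growth}(a) would give
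$n^t\le2^{ct}C^{ct/n}$, which also fails for large~$n$.
\end{proof}

\subsection{Quantifier Prefixes and Universal Sentences}
A \emph{prefix} $\Pi$ is a sequence of first-order and set quantifiers over
distinct variables. It is \emph{safe} for $\K$ if every sentence $\Pi.\psi$ with
$\psi\in\aUMSO(\K)$ defines a regular series. The next corollary shows that no
prefix leads to a condition on $\K$ other than the ones we have met.

\begin{corollary}
Let $\Pi$ be a prefix.
\begin{enumerate}[\upshape(1)]
\item If $\Pi$ has no universal quantifier, except possibly a first-order one in
  the last place, then it is safe for every~$\K$.
\item If $\Pi$ has exactly one universal quantifier, which is first-order and
  not in the last place, then it is safe iff $\K$ is additively locally finite.
\item In all other cases, $\Pi$ is safe iff $\K$ is locally finite.
\end{enumerate}
\end{corollary}
\begin{proof}
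Theorem~\ref{thm:mat} gives safety under the stated conditions. For the
converses, call a first-order variable \emph{pinned} if it denotes the first
position, and a set variable pinned if it denotes the empty set. In (2), let
$\psi$ say that all existentially quantified variables except the last one are
pinned. Then $\Pi.\psi^+$ has value $n^n$ or $2^{n^2}$, according to the type of
the last variable, and Lemma~\ref{lem:wild}(1) applies. In (3), let $\psi$ say
that all existentially quantified variables are pinned. Let $s$ and $r$ be the
numbers of universal set and first-order quantifiers, so that $s\ge1$ or
$r\ge2$. Then $\Pi.(\psi^+\wedge k)$ has value $k^{t_{s,r}(n)}$, and
Lemma~\ref{lem:wild}(3) applies.
\end{proof}

Since the bound of Theorem~\ref{thm:growth}(b) is sharp, it also gives a
criterion for individual sentences. We use the following result of Gallot, Lhote
and Nguyen~\cite[Claim~1.2 and Theorem~1.3]{GLN26}. For an MSO formula over
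ranked trees, the maximal number of satisfying assignments on trees with at most
$n$ nodes grows either exponentially or polynomially with some degree
$g\in\N$. One can decide which case holds and compute~$g$. In the polynomial
case there is an MSO-definable map from the satisfying assignments to $g$-tuples
of nodes whose fibers have uniformly bounded size.

\begin{corollary}\label{cor:single}
Let $\K$ be additively locally finite, let $k\in\K$ have infinite order, and let
$\psi$ be a classical MSO formula with free first-order or set variables
$Z_1,\ldots,Z_m$. The sentence
\[
  \forall Z_1\ldots\forall Z_m.\bigl(\psi^-\vee(\psi^+\wedge k)\bigr)
\]
defines a regular series iff $\psi$ has $O(n)$ satisfying assignments on nested
words of length~$n$. This condition is decidable.
\end{corollary}
\begin{proof}
The value of the sentence is $k^N$, where $N$ is the number of satisfying
assignments. So the condition is necessary by Lemma~\ref{lem:aut} and
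Theorem~\ref{thm:growth}(b).

For the rest, view a nested word as a ranked tree on the same set of positions.
A position $i$ has the child $i+1$ if that position exists and is not a return.
If $i$ is a call, it has the matching return as its last child. The label of $i$
records its letter and which of the two kinds of children it has. The trees that
arise are those in which no child of the second kind has a child of the second
kind. The order of positions is the preorder of the tree, and $\nu$ consists of
the edges of the second kind. So each structure is MSO-definable in the other,
and the quoted result applies to~$\psi$. This gives decidability.

If the condition holds, then $g\le1$. Hence there is a definable map from the
satisfying assignments to positions whose fibers have size at most some
constant~$c$; for $g=0$ we map everything to the first position. Let
$\alpha_j(x)$ say that the fiber of $x$ has exactly $j$ elements. Our sentence
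is equivalent to $\forall x.\bigvee_{j=0}^c(\alpha_j(x)^+\wedge k^j)$, which
belongs to $\sRMSO(\K)$.
\end{proof}

\subsection{The Role of the Hypotheses}
We first show that Theorems~\ref{thm:main}(c) and~\ref{thm:growth}(b) need
additive local finiteness, and that they do not extend from the powers $k^N$ to
multiples~$bk^N$.

\begin{example}
In $\Z[\varepsilon]/(\varepsilon^2)$ the element $k=1+\varepsilon$ has infinite
order, as $k^N=1+N\varepsilon$. But $\forall x.\forall y.k$ and $\forall X.k$
are equivalent to $1\vee\exists x.\exists y.\varepsilon$ and
$1\vee\exists X.\varepsilon$. So both define regular series.
\end{example}

\begin{example}
Let $G$ be the free abelian group on $f,g,k$, written multiplicatively. Let $P$
be the semiring of finite subsets of $G$ under union and elementwise product.
Put $D_n=\{f^nk^{-n^2},g^nk^{-n^2}\}$ and $D=\bigcup_{n\ge1}D_n$. Call
$A\subseteq G$ \emph{closed} if $zD_n\subseteq A$ implies $zD\subseteq A$ for
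all $z\in G$ and $n\ge1$. Singletons are closed. So is $D$, because the elements
of $D_n$ are the only two elements of $D$ with quotient $f^ng^{-n}$.
Intersections and translates of closed sets are closed. Hence the closed sets
form a $P$-semimodule $W$, whose operations are union and elementwise product
followed by closure.

Let $\K=P\times W$ with componentwise addition and
$(p,A)(p',A')=(pp',pA'+p'A)$. This is a commutative semiring with idempotent
addition. Identify $z\in G$ with $(\{z\},\emptyset)$, and put $b=(\emptyset,D)$
and $c=(\emptyset,\{1\})$. The elements $bk^N=(\emptyset,k^ND)$ are pairwise
distinct. But the closure of $\{f^n,g^n\}$ is $k^{n^2}D$, so
$bk^{n^2}=c(f^n+g^n)$. Thus $b\wedge\forall x.\forall y.k$ is equivalent to
$c\wedge((\forall x.f)\vee(\forall x.g))$ and defines a regular series.
\end{example}

It remains to ask whether commutativity can be dropped from
Theorem~\ref{thm:main}. Automata and formulae make sense over any semiring once
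all products are ordered, with positions taken from left to right and sets of
positions lexicographically (cf.~\cite{DG09}). The answer is negative. The
coding in the proof is in the spirit of Sierpi\'nski's theorem that countably
many self-maps of an infinite set lie in a semigroup with two generators. A
fixed point argument handles the formulae in which the generators themselves
occur.

\begin{proposition}\label{prop:nc}
For every alphabet $\Delta$ there is a finitely generated noncommutative
semiring $\K$ which is not additively locally finite and over which every
$\MSO(\K)$-definable series is regular.
\end{proposition}
\begin{proof}
Let $\Gamma=(\Delta\times\{{\rm call},{\rm int},{\rm ret}\})\cup\{\#,\$\}$. A
nested word $nw$ is determined by the word $\langle nw\rangle\in\Gamma^*$ that
lists the letters and types of its positions. Let $\mathbb M$ be the semiring of
all $\Gamma^*\times\Gamma^*$ matrices over $\N\cup\{\infty\}$, where
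$0\cdot\infty=0$. Under the entrywise order it is a complete lattice, and
addition and multiplication are monotone. For $w\in\Gamma^*$ let $P_w$ have
entry $1$ at all places $(u,uw)$ and $0$ elsewhere. Then $P_wP_{w'}=P_{ww'}$,
and for $Z\in\mathbb M$ row $u$ of $P_wZ$ is row $uw$ of~$Z$.

Let $\phi_1,\phi_2,\ldots$ enumerate the sentences whose constants are formal
semiring terms in the $P_\sigma$ ($\sigma\in\Gamma$) and one indeterminate.
Substituting $Z\in\mathbb M$ for the indeterminate gives a sentence $\phi_i[Z]$
over~$\mathbb M$. Define $\Phi(Z)\in\mathbb M$ as follows. For $u\in\Gamma^*$,
$i\ge1$ and $nw\in\NW(\Delta)$, its row $u\,\$\,\#^i\langle nw\rangle$ is row
$u$ of the matrix $(\sem{\phi_i[Z]},nw)$. All other rows are zero. This is well
defined, since splitting at the last $\$$ recovers $u$, $i$ and~$nw$.

The map $\Phi$ is monotone, so it has a fixed point $Z$ by the Knaster--Tarski
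theorem. For this $Z$, all $i$ and all $nw$ we have
\[
  (\sem{\phi_i[Z]},nw)=P_{\$\#^i}\,P_{\langle nw\rangle}\,Z .
\]
Let $\K$ be generated by $Z$ and the~$P_\sigma$. The natural numbers are
distinct in $\K$, and every sentence over $\K$ is some $\phi_i[Z]$. Its series
is the behavior of the automaton with one state, initial weight $P_{\$\#^i}$,
final weight $Z$, and weight $P_{(b,\tau)}$ on the transition of type $\tau$
with letter~$b$.
\end{proof}

\section{An Application to Algebraic Formal Power Series}\label{sec:alg}

A series $\Delta^*\to\K$ is \emph{algebraic} if it is a component of the
quasiregular solution of a proper algebraic system;
see~\cite[Definition~6.2]{Mat10}. The \emph{projection} of
$S:\NW(\Delta)\to\K$ is given by $(\pi(S),w)=\sum_\nu(S,(w,\nu))$, where $\nu$
ranges over the nesting relations of width $|w|$, and by the value $0$ on the
empty word. For a sentence $\phi$ let
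$\sem{\exists\nu.\phi}^{\rm nest}=\pi(\sem\phi)$.

Extending a theorem of Lautemann, Schwentick and Th\'erien~\cite{LST94},
Mathissen proved that a series is algebraic iff it is the projection of a
regular series iff it equals $\sem{\exists\nu.\phi}^{\rm nest}$ for a sentence
$\phi\in\FO(\K)\cap\sRMSO(\K)$~\cite[Theorem~6.9]{Mat10}. He noted that over
$\N$ one cannot allow all of $\FO(\K)$. We determine the semirings over which
one can. Say that $\mathcal Z\subseteq\MSO(\K)$ \emph{captures} the algebraic
series if these are exactly the series $\sem{\exists\nu.\phi}^{\rm nest}$ for
sentences $\phi\in\mathcal Z$.

\begin{theorem}
Let $\K$ be a commutative semiring.
\begin{enumerate}[\upshape(a)]
\item Each of $\swRMSO(\K)$ and $\tRMSO(\K)$ captures the algebraic series iff
  $\K$ is additively locally finite.
\item Each of $\FO(\K)$ and $\MSO(\K)$ captures the algebraic series iff $\K$ is
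  locally finite.
\end{enumerate}
\end{theorem}
\begin{proof}
All four logics contain $\FO(\K)\cap\sRMSO(\K)$ and so yield all algebraic
series. Under the stated conditions, their sentences define regular series by
Theorem~\ref{thm:main}, and the projections of these are algebraic.

For the converses, let $S$ be algebraic. Then $(S,a^n)$ is a sum of at most
$3^n$ values of a fixed regular series on nested words of length~$n$. By
Lemma~\ref{lem:aut}, the sequence of these coefficients is tame. The sentence
$\vartheta=(\exists x.\exists y.\nu(x,y))^-$, which is
$\forall x.\forall y.\neg\nu(x,y)$, selects the empty nesting relation. Hence
the projections of $\sem{\vartheta\wedge\forall x.\exists y.1}$ and
$\sem{\vartheta\wedge\forall x.\forall y.k}$ have the values $n^n$ and $k^{n^2}$
on~$a^n$. The first sentence belongs to $\swRMSO(\K)$ and the second to
$\FO(\K)$. Now apply Lemma~\ref{lem:wild}(1) and~(3).
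\end{proof}

\section{Concluding Remarks and Future Work}

For commutative semirings, the two finiteness hypotheses in Mathissen's theorem
are exact, both for regular and for algebraic series. The lower bounds in
Theorems~\ref{thm:main} and~\ref{thm:hier} use one letter and no nesting, so
they hold for weighted automata and logics over ordinary words as well. More
generally, Theorem~\ref{thm:growth} applies to any model of computation whose
values are sums of exponentially many products of linearly many weights.

Proposition~\ref{prop:nc} rules out the same characterization for noncommutative
semirings, but the automata constructed there use weights unrelated to the
constants of the formula. Suppose instead that every sentence has an equivalent
automaton over the subsemiring generated by its constants. A semiring with one
generator is commutative, so by Theorem~\ref{thm:main}(b) every element then
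generates a finite subsemiring. Whether this assumption forces local finiteness
is a question of Burnside type, which we leave open.

\end{document}
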